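# The Exact Order of the Error Probability of Trellis Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least error probability of a trellis code with $S$ states is determined up to a constant factor, for every discrete memoryless channel and every rate $R$ strictly between the cutoff rate and capacity. If $\rho$ solves $E_0(\rho)=\rho R$, the least symbol error probability is $\Theta(S^{-\rho}(\log S)^{1-\kappa\rho})$. The least block error probability over $L$ steps is $\Theta(\min\{1,LS^{-\rho}(\log S)^{-\kappa\rho}\})$. The constant $\kappa$ is explicit: it is $1/2$ for the binary symmetric channel, $0$ for the erasure channel, and $1$ at a corner of $E_0$. The lower bounds hold for all finite-state encoders and do not require $E_0$ to be concave, so they also close a gap in the classical exponents.

## I. Introduction

The cost of maximum likelihood decoding of a trellis code is proportional to its number of states $S$. How small the error probability can be for a given $S$ is therefore a basic question about these codes. Consider a discrete memoryless channel (DMC) and a rate $R$ between its cutoff rate and its capacity. Yudkin [1] and Viterbi [2] showed that random time-varying codes have error probability at most $S^{-\rho+o(1)}$ per unit time, where $E_0(\rho)=\rho R$ and $E_0$ is Gallager's function. Viterbi also proved a lower bound, by revealing the information symbols outside a window and applying the sphere-packing bound [3] inside it. Accounts of these results are given in [4]–[7].

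Two gaps remain. First, the lower bound passes through the sphere-packing exponent, so it sees only the concave envelope of $E_0$. When $E_0$ is not concave, the two exponents can differ by an arbitrarily large factor (Remark 1). Second, even when the exponents agree, the sub-exponential factors do not. We know of no earlier determination of their order, even for the binary symmetric channel.

For block codes, sub-exponential factors have been studied in detail, both for random coding [9]–[11] and for sphere packing [12], [13]. Inserting the refined sphere-packing bounds into Viterbi's reduction still loses a power of $\log S$. That reduction uses one window length and counts one wrong symbol per window.

This paper closes both gaps. Its main results are the following.

1. For every DMC, there are shift-register codes with symbol error probability $O(S^{-\rho}(\log S)^{1-\kappa\rho})$ and block error probability $O(LS^{-\rho}(\log S)^{-\kappa\rho})$. For some channels, these codes let the stored information symbols modulate the input distribution.
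2. No encoder with $S$ states, linear or not, with or without a shift-register structure, improves either order.

The upper bound uses the distinction between singular and nonsingular channels due to Altuğ and Wagner [9], and their technique of combining a change of measure with an anti-concentration estimate. As in Scarlett, Martinez and Guillén i Fàbregas [10], the estimate is applied to the truncated union bound [14], conditionally on the channel output.

The lower bound replaces Viterbi's fixed window by an excursion of a random walk. It combines the classical change of measure for excursions (e.g., [15]) with a counting argument of meta-converse type [14]. A related queueing description of errors on the erasure channel appears in Sahai [16].

Rates at or below the cutoff rate are not treated, and the constant factors are not identified.

## II. Notation, Definitions and Statement of the Results

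### A. Notation

Logarithms are natural. $W$ is a DMC with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C$, and $W_x:=W(\cdot|x)$. Boldface letters are sequences, and functions such as $W(\mathbf y|\mathbf x)$ are extended to sequences as products. We write $(i,j]$ for $\{i+1,\dots,j\}$.

The relation $A\lesssim B$ means that $A\le \mathrm{const}\cdot B$ for all large $S$. The constant depends only on $W$, $R$ and the number $a$ in (1). The symbols $\gtrsim$, $\asymp$ and $O(\cdot)$ follow the same convention. The letter $c$ denotes a positive constant of this kind that may change from line to line, and $o(1)$ refers to $S\to\infty$.

### B. Definitions

Let
$$E_0(\rho,Q):=-\log\sum_y\Big[\sum_xQ(x)W(y|x)^{1/(1+\rho)}\Big]^{1+\rho},\qquad E_0(\rho):=\max_QE_0(\rho,Q).$$
The cutoff rate is $R_0:=E_0(1)$. Fix $R\in(R_0,C)$. By continuity there is $\rho\in(0,1)$ with $E_0(\rho)=\rho R$. The proofs apply to any such $\rho$, so they also show that it is unique. Put
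$$\alpha:=\frac1{1+\rho},\qquad\theta:=\frac\rho{1+\rho},\qquad\text{so that }\alpha+\theta=1,\quad\theta=\rho\alpha<\tfrac12<\alpha .$$

**Definition 1 (Trellis code).** Fix integers $M_t\ge1$ and a number $a$ such that
$$\Big|\sum_{t\in(i,j]}\log M_t-(j-i)R\Big|\le a\qquad\text{for all }0\le i<j. \tag{1}$$
The information symbols $U_1,\dots,U_L$ are independent, with $U_t$ uniform on $\{1,\dots,M_t\}$. An $(L,S)$ code starts from a fixed state $s_0$. At time $t\le L$, it computes an input $X_t$ and a state $s_t\in\{1,\dots,S\}$ as arbitrary functions of $(t,s_{t-1},U_t)$. It may then send a tail of any fixed length that depends only on $s_L$. The decoder sees all outputs. The block and symbol error probabilities are
$$P_{\rm e}:=\Pr\{\hat{\mathbf U}\ne\mathbf U\},\qquad P_{\rm s}:=\frac1L\sum_{t=1}^L\Pr\{\hat U_t\ne U_t\}.$$
Their infima over $(L,S)$ codes and decoders are $P^*_{\rm e}(L,S)$ and $P^*_{\rm s}(L,S)$. ◊

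Time is counted in channel uses. A rate-$k/n$ convolutional encoder corresponds to $M_t=2^k$ once every $n$ steps and $M_t=1$ otherwise. Since the $M_t$ are bounded, bit and symbol error probabilities have the same order.

Let $\Pi$ be the convex set of maximizers of $E_0(\rho,\cdot)$, and let $\mathcal X_0$ be the union of their supports. By strict convexity, the distribution
$$q(y):=e^{\rho R}\Big[\sum_xQ(x)W(y|x)^\alpha\Big]^{1+\rho} \tag{2}$$
is the same for all $Q\in\Pi$. Let $\mathcal Y_0$ be its support. The optimality conditions [8, Theorem 5.6.5] state that
$$\sum_yW(y|x)^\alpha q(y)^\theta\ge e^{-\theta R}\quad\text{for all }x,\text{ with equality on }\mathcal X_0. \tag{3}$$

Call $x$ *tight* if (3) is an equality, and *leaky* if $W_x(\mathcal Y_0)<1$. Let $\mathcal X_1\supseteq\mathcal X_0$ be the set of tight letters that are not leaky. Let $V_x$ be the distribution proportional to $W_x^\alpha q^\theta$. For $Q\in\Pi$, set
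$$\mu(Q):=\sum_{x,y}Q(x)V_x(y)\Big(R-\log\frac{W(y|x)}{q(y)}\Big)=\frac1\theta\sum_xQ(x)D(V_x\|W_x).$$
For $x\notin\mathcal X_0$, set
$$\gamma_x:=\begin{cases}1/2,&x\in\mathcal X_1,\\ \theta,&x\text{ tight and leaky},\\0,&x\text{ not tight}.\end{cases}$$

Following [9], call $W$ *singular at rate $R$* if, for each $y\in\mathcal Y_0$, the positive numbers among $W(y|x)$, $x\in\mathcal X_0$, have a common value $w(y)$. In that case $\mu$ is constant on $\Pi$. We then put $d(x,y):=\log(W(y|x)/w(y))$ if $y\in\mathcal Y_0$ and $W(y|x)>0$, and $d(x,y):=0$ otherwise.

**Definition 2 (The constant $\kappa$).**

- (a) If $\mu$ is not constant on $\Pi$, then $\kappa:=1$.
- (b) If $\mu$ is constant on $\Pi$ and $W$ is not singular at rate $R$, then $\kappa:=1/2$.
- (c) If $W$ is singular at rate $R$, then $\kappa$ is the maximum of $\kappa_x$ over the tight letters $x\notin\mathcal X_0$, and is $0$ if there are none. Here
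$$\kappa_x:=\begin{cases}0,&d(x,\cdot)\equiv0,\\ \gamma_x/2,&d(x,\cdot)\not\equiv0\text{ and }\sum_yV_x(y)d(x,y)=0,\\ \gamma_x,&\sum_yV_x(y)d(x,y)\ne0.\end{cases}\qquad ◊$$

### C. Results

**Theorem 1.** Let $W$ be any DMC and $R\in(R_0,C)$. For all large $S$ and all $L$, there is a time-varying shift-register $(L,S)$ code, with a tail of length at most $(\log S)/R$, such that under maximum likelihood decoding
$$P_{\rm e}\lesssim LS^{-\rho}(\log S)^{-\kappa\rho},\qquad P_{\rm s}\lesssim S^{-\rho}(\log S)^{1-\kappa\rho}.$$

**Theorem 2.** Let $W$ be any DMC and $R\in(R_0,C)$. There are constants $c_0,c_1>0$ such that, for all large $S$ and all $L\ge c_0\log S$, every $(L,S)$ code and every decoder satisfy
$$P_{\rm e}\ge1-\exp\{-c_1LS^{-\rho}(\log S)^{-\kappa\rho}\},\qquad P_{\rm s}\ge c_1S^{-\rho}(\log S)^{1-\kappa\rho}.$$

The theorems are proved in Sections III and IV. Together they give the following.

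**Corollary 1.** Uniformly in $L\ge c_0\log S$,
$$P_{\rm e}^*(L,S)\asymp\min\{1,LS^{-\rho}(\log S)^{-\kappa\rho}\},\qquad P_{\rm s}^*(L,S)\asymp S^{-\rho}(\log S)^{1-\kappa\rho}.$$

Thus the number of states needed for symbol error probability $\epsilon$ has order $\epsilon^{-1/\rho}(\log\frac1\epsilon)^{1/\rho-\kappa}$.

**Remark 1.**

(i) For $Q\in\Pi$, differentiation gives $\partial E_0(\rho,Q)/\partial\rho=R-\alpha\mu(Q)$. Hence case (a) occurs exactly when $E_0$ has a corner at $\rho$, which happens at no more than countably many rates. At all other rates, a channel with positive entries has $\kappa=1/2$. The binary symmetric channel has $\kappa=1/2$ throughout, and the binary erasure channel has $\kappa=0$.

(ii) The following variant of an example in [8, Section 5.6] shows the size of the gap in the classical exponents. Take as rows the four permutations of $(0.82,0.06,0.06,0.06)$, together with $(\frac12,\frac12,0,0)$ and $(0,0,\frac12,\frac12)$. Each group of rows has a uniform $q$, so $E_0$ is the maximum of the functions of the two groups. One finds $R_0=\log2<C\approx0.717$.

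The classical lower bound has exponent $\inf_{R'<R}E_{\rm sp}(R')/(R-R')$ in $S$, where $E_{\rm sp}$ is the sphere-packing exponent. Since $E_{\rm sp}=\infty$ below $\log 2$, this tends to infinity as $R\downarrow R_0$. By Corollary 1, the true exponent is $\rho<1$. Perturbing the last two rows to $(\frac12-\epsilon,\frac12-\epsilon,\epsilon,\epsilon)$ and $(\epsilon,\epsilon,\frac12-\epsilon,\frac12-\epsilon)$ gives a rate at which $\kappa=1$.

(iii) Leaky letters do affect the order. Add to an erasure channel a third input that produces a new output with probability $p$, and otherwise behaves as the average of the two original inputs. For a given $R$, exactly one $p$ makes this letter tight. Then $d<0$ on $\mathcal Y_0$, so $\kappa=\theta$. ◊

## III. Proof of Theorem 1

### A. Overview

From now on, write
$$K:=\log S,\qquad J:=K^\kappa .$$
Errors occur when the walk with steps $R-\log(W/q)$ climbs to about $(1+\rho)\log(SJ)$, an event of probability about $(SJ)^{-\rho}$. The factor $J$ is the width over which the log-likelihood of a competing path can be spread, given the output. Our ensemble makes this width as large as possible.

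We first introduce the quantities used in both proofs. Call $x$ *passive* if $V_x=W_x$, and *active* otherwise.

**Lemma 1.**

(i) $\Pi$ is the set of distributions $Q$ supported on $\mathcal X_1$ with $\sum_xQ(x)V_x=q$.

(ii) If there are passive letters, the channel restricted to them has capacity less than $R$.

(iii) Every $Q\in\Pi$ charges an active letter. In particular, $\mu(Q)>0$.

To account for outputs outside $\mathcal Y_0$, put $r(y):=q(y)$ on $\mathcal Y_0$ and $r(y):=1/K$ elsewhere. Define
$$f(x,y):=\log\frac{W(y|x)}{r(y)},\qquad\zeta:=R-f,\qquad\sigma_x:=\frac1\theta\log\mathbb E_{W_x}e^{\theta\zeta(x,Y)},$$
$$\xi(x,y):=\zeta(x,y)-\sigma_x,\qquad\tilde V_x(y):=W(y|x)e^{\theta\xi(x,y)} .$$
Then $\tilde V_x$ is a distribution, and $\mathbb E_{W_x}e^{\theta\xi}=\mathbb E_{\tilde V_x}e^{-\theta\xi}=1$.

**Lemma 2.** There are constants $b\ge1$ and $\delta_0>0$ such that the following hold for large $S$.

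(i) $\sigma_x=0$ on $\mathcal X_1$, and $\sigma_x\asymp K^{-\gamma_x}$ off $\mathcal X_1$.

(ii) $\tilde V_x=V_x$ if $x$ is not leaky. For every $x$, the restriction of $\tilde V_x$ to $\mathcal Y_0$ is proportional to $V_x$.

(iii) $\xi(x,y)\le b$ whenever $W(y|x)>0$, and $\mathbb E_{\tilde V_x}\xi^2\lesssim1$.

(iv) If $x$ is passive, then $\xi=0$ almost surely. If $x$ is active, then each of $\tilde V_x\{\xi\ge\delta_0\}$, $W_x\{\xi\le-\delta_0\}$ and $\mathbb E_{\tilde V_x}\xi$ is at least $\delta_0$.

Both lemmas are proved in Appendix A. Two facts about sums of independent variables, Lemmas 6 and 7, are in Appendix B.

### B. The ensemble

Choose input distributions $Q_\omega$, for $\omega\in[\frac12,1]$, and a scale $\eta$ as follows.

- In case (a), take $Q',Q''$ in the relative interior of $\Pi$ with $\mu(Q')\ne\mu(Q'')$. Put $Q_\omega:=(1-\omega)Q'+\omega Q''$ and $\eta:=1$.
- In case (b), and when $\kappa=0$, take $Q\in\Pi$ with support $\mathcal X_0$. Put $Q_\omega:=Q$ and $\eta:=1$.
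- In case (c) with $\kappa>0$, called the *perturbed case*, take $Q$ in the same way and take $x^*$ with $\kappa_{x^*}=\kappa$. Put $\eta:=e^{-R}K^{\gamma_{x^*}-1}\le K^{-1/2}$ and $Q_\omega:=(1-\omega\eta)Q+\omega\eta\,\delta_{x^*}$.

Let $m:=\lfloor(K-a)/R\rfloor$, and set $u_t:=1$ outside $(0,L]$. The state is $(u_{t-m+1},\dots,u_t)$, which takes at most $S$ values by (1). The *register* at time $t$ is $(u_{t-m},\dots,u_t)$. Transmission lasts $L+m$ steps.

Divide time into consecutive blocks $I_k$ of length $\lfloor m/2\rfloor$. Throughout $I_k$, the register contains all the symbols of $I_{k-1}$. For each $k$ and each value of those symbols, draw an independent parameter $\omega$ uniformly from $[\frac12,1]$. Given the parameters, draw the channel input for each time and each register content independently from the corresponding $Q_\omega$.

For outputs that can occur, define
$$\lambda_\omega(y):=\sum_xQ_\omega(x)e^{\alpha f(x,y)+\theta R},\qquad\pi_\omega(x|y):=\frac{Q_\omega(x)e^{\alpha f(x,y)+\theta R}}{\lambda_\omega(y)} .$$
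In the perturbed case, let $v:=V_{x^*}/q-1$ on $\mathcal Y_0$ and $v:=0$ elsewhere. In the other cases, let $v\equiv0$. Lemma 1(i) gives $\lambda_\omega=1+\omega\eta v$ on $\mathcal Y_0$. An output outside $\mathcal Y_0$ occurs only if $x^*$ is leaky. Then $\eta=e^{-R}K^{-\alpha}$, and so $\lambda_\omega(y)\le e^{\theta R}K^\alpha\eta\le1$. Thus, in all cases,
$$\lambda_\omega(y)\le e^{\omega\eta v(y)},\qquad\sum_yq(y)v(y)=0. \tag{4}$$

Define also the tilted law
$$\tilde P_\omega(x,y):=\frac{Q_\omega(x)W(y|x)e^{\theta\zeta(x,y)}}{z_\omega},\qquad z_\omega:=\sum_xQ_\omega(x)e^{\theta\sigma_x}.$$
By Lemma 2(i), $1\le z_\omega\le1+O(1/K)$. The output marginal of $\tilde P_\omega$ is $r\lambda_\omega/z_\omega$. It equals $q+O(\eta)$ in the perturbed case and $q$ otherwise.

### C. Detours

Condition on the message $\mathbf u$ and on the parameters along its path. All estimates below are uniform in them.

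An *$(i,\ell)$-detour* is a message whose registers differ from those of $\mathbf u$ exactly at the times in $(i,i+\ell]$. Such a message differs from $\mathbf u$ at time $i+1$ and agrees with it outside $(i,i+\ell-m]$. Hence $\ell>m$, and the number of $(i,\ell)$-detours is $\lesssim e^{R\ell}/S$.

Let $\mathcal A_{i,\ell}$ be the event that some $(i,\ell)$-detour is at least as likely as $\mathbf u$. Consider a maximal run of times at which the registers of the decoded message differ from those of $\mathbf u$. The run defines a detour. This detour is at least as likely as $\mathbf u$, since otherwise replacing the run by the true path would increase the likelihood of the decoded message. Therefore the ensemble averages satisfy
$$\bar P_{\rm e}\le\sum_{i<L}\sum_\ell\Pr(\mathcal A_{i,\ell}),\qquad L\bar P_{\rm s}\le\sum_{i<L}\sum_\ell\ell\,\Pr(\mathcal A_{i,\ell}). \tag{5}$$

Fix $i$. Let $F$ and $F'$ be the sums of $f$ over $(i,i+\ell]$ along the true path and along a fixed detour. Put $Z_\ell:=R\ell-F$. Given all parameters, the inputs of the detour are independent of the true inputs and of the outputs. If $\omega_s$ is the parameter of the detour at time $s$, its conditional probability of being at least as likely as $\mathbf u$ is therefore
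$$e^{-\theta R\ell-\alpha F}\,\Big[\prod_s\lambda_{\omega_s}(Y_s)\Big]\,\mathbb E_\pi\big[e^{-\alpha(F'-F)}\mathbf 1\{F'\ge F\}\big]. \tag{6}$$
Here $\mathbb E_\pi$ draws the inputs of the detour independently from $\pi_{\omega_s}(\cdot|Y_s)$.

Average the product of the last two factors of (6) over those parameters of the detour that are not shared with $\mathbf u$. Let $\Gamma_\ell$ be the maximum of this average over detours. The truncated union bound gives
$$\Pr(\mathcal A_{i,\ell})\lesssim\mathbb E\min\{1,\Gamma_\ell\,e^{\alpha Z_\ell}/S\}. \tag{7}$$

*Long detours.* By (4), $\Gamma_\ell\le e^{o(1)\ell}$. By Lemma 1(iii), under $Q_\omega\times W$,
$$\mathbb E\,e^{\theta\zeta/2}=\sum_xQ_\omega(x)e^{\theta\sigma_x/2}\sum_y\sqrt{W(y|x)\tilde V_x(y)}\le1-c .$$
Using $\min\{1,t\}\le t^{\rho/2}$ in (7), we get $\Pr(\mathcal A_{i,\ell})\lesssim e^{-c\ell}$. Hence there is $\ell_0\asymp K$ such that
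$$\sum_{\ell>\ell_0}\ell\,\Pr(\mathcal A_{i,\ell})\le S^{-1}\lesssim(SJ)^{-\rho}. \tag{8}$$

### D. Short detours

Let $I$ be the block following the one that contains $i+1$. It lies inside $(i,i+\ell]$. Since the detour differs from $\mathbf u$ at time $i+1$, its parameter on $I$ is independent of all its other parameters, of the true path and of the outputs.

Call the outputs *typical* if their empirical distribution on $I$ is within $\epsilon$ of $q$ in total variation.

**Lemma 3.** If $\epsilon$ is a small enough constant and the outputs are typical, then
$$\sup_z\int_{1/2}^1\pi_\omega\Big\{\sum_{s\in I}f(X'_s,Y_s)\in[z,z+1)\Big\}\,d\omega\lesssim\frac1J .$$

*Proof.* There is nothing to prove if $\kappa=0$. Otherwise, let $\mathsf m(\omega)$ and $\mathsf s^2(\omega)$ be the mean and variance of the sum. Its centered summands are uniformly bounded.

In cases (a) and (b), some $y\in\mathcal Y_0$ has two different positive values of $W(y|x)$ with $x\in\mathcal X_0$. Both have $\pi_\omega(\cdot|y)$-probability $\gtrsim1$, and $y$ occurs $\gtrsim K$ times on $I$. So $\mathsf s^2\asymp K$. In case (a), $\pi_\omega(x|y)=Q_\omega(x)V_x(y)/q(y)$, which gives
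$$\mathsf m'(\omega)=|I|\big(\mu(Q')-\mu(Q'')+O(\epsilon)\big).$$

In the perturbed case, the summands with $Y_s\notin\mathcal Y_0$ are constants that do not depend on $\omega$. For $y\in\mathcal Y_0$,
$$f(X',y)=\log\frac{w(y)}{q(y)}+d(x^*,y)\mathbf 1\{X'=x^*\},\qquad\pi_\omega(x^*|y)=\frac{\omega\eta(1+v(y))}{1+\omega\eta v(y)} .$$
It follows that $\mathsf s^2\asymp\eta K$ and
$$\mathsf m'(\omega)=\eta|I|\Big(\sum_yV_{x^*}(y)d(x^*,y)+O(\epsilon+\eta)\Big).$$

Thus $\mathsf s^2\asymp\eta K$ in every case, and Definition 2 leaves two possibilities. If $J\asymp\sqrt{\eta K}$, Lemma 7 proves the claim for each $\omega$. Otherwise $J\asymp\eta K$, and $\mathsf m$ is monotone with $|\mathsf m'|\gtrsim\eta K$. We then integrate the bound of Lemma 7, using $\mathsf m(\omega)$ as the variable. ∎

For $\ell\le\ell_0$, the window meets $O(1)$ blocks. By (4), for any parameters, the product in (6) is at most $e^{O(\eta T)}$, where
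$$T:=\max_{\ell\le\ell_0}\Big|\sum_{s\in(i,i+\ell]}v(Y_s)\Big| .$$
If $i+\ell_0>L+m$, we extend the true path by independent letters so that $T$ is defined.

Condition on the part of $F'$ outside $I$, and split the event $\{F'\ge F\}$ into unit intervals. Lemma 3 then gives
$$\Gamma_\ell\lesssim H/J,\qquad H:=e^{O(\eta T)}\big(1+J\,\mathbf 1\{\text{outputs not typical}\}\big).$$

In (7), first change the law of the window to the product of the laws $\tilde P_\omega$, and then apply this bound. Since $\prod z_\omega\lesssim1$, we obtain
$$\sum_{\ell\le\ell_0}\Pr(\mathcal A_{i,\ell})\lesssim\tilde{\mathbb E}\Big[H\sum_{\ell\le\ell_0}\psi(Z_\ell)\Big],\qquad\psi(z):=e^{-\theta z}\min\Big\{1,\frac{e^{\alpha z}}{SJ}\Big\}. \tag{9}$$

Under the tilted law, the outputs are atypical with probability $O(e^{-cK})$. In the perturbed case, the variables $v(Y_s)$ are bounded with means $O(\eta)$, and $\eta^2\ell_0\lesssim1$. Hoeffding's maximal inequality therefore bounds each fixed exponential moment of $\eta T$ by a constant. In the other cases, $T=0$. Hence $\|H\|_2\lesssim1$.

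The function $\psi$ has maximum $(SJ)^{-\rho}$. It decays at rate $\theta$ to the right of its maximizer and at rate $\alpha-\theta>0$ to the left. The steps of $Z$ satisfy $\tilde{\mathbb E}e^{-\theta\zeta}=1/z_\omega\le1$. By Lemmas 1(iii) and 2(iv), they also satisfy $\tilde P_\omega\{\zeta\ge\delta_0\}\gtrsim1$. Lemma 6(ii) gives
$$\Big\|\sum_\ell\psi(Z_\ell)\Big\|_2\lesssim(SJ)^{-\rho}.$$
By the Cauchy–Schwarz inequality, (9) is $\lesssim(SJ)^{-\rho}$.

Together with (5) and (8), this gives $\bar P_{\rm e}\lesssim L(SJ)^{-\rho}$ and $\bar P_{\rm s}\lesssim K(SJ)^{-\rho}$. By Markov's inequality, a single code satisfies both bounds with larger constants. ∎

## IV. Proof of Theorem 2

### A. Overview

The theorem reduces to a statement about $O(K)$ steps.

**Proposition 1.** There is a constant $\Lambda\ge1$ with the following property, where $N:=\lceil\Lambda K\rceil$. Let an encoder with $S$ states run for $5N$ steps from a fixed state. Then every decoder that sees the $5N$ outputs and the final state makes $\gtrsim K^2(SJ)^{-\rho}$ symbol errors on average.

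To deduce Theorem 2, form $\lfloor L/5N\rfloor$ consecutive segments of length $5N$ and reveal the states at their boundaries. Given these states, the segments are independent of one another and of all later outputs. Adding their expected numbers of errors gives the bound on $P_{\rm s}$.

Let $p_k$ be the least block error probability of segment $k$, given its two boundary states. A block error involves at most $5N$ symbols. So Proposition 1 shows that the mean of $p_k$, given all earlier boundary states, is $\gtrsim K(SJ)^{-\rho}$. Since $1-P_{\rm e}\le\mathbb E\prod_k(1-p_k)$, successive conditioning gives the bound on $P_{\rm e}$.

It remains to prove Proposition 1. We may assume that the decoder is deterministic and that its average number of errors is at most
$$\epsilon_0:=K^2(SJ)^{-\rho}.$$
Its block error probability is then at most $\epsilon_0$ as well.

The number of states enters through the following lemma.

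**Lemma 4.** Consider a window $(i,i+\ell]$. Let the information symbols in it be estimated from all outputs, the symbols outside the window, and $s_{i+\ell}$. For any $\mathcal B\subseteq\mathcal X^\ell\times\mathcal Y^\ell$, the probability that the estimate is correct and that the inputs and outputs in the window lie in $\mathcal B$ is at most
$$Se^{a-R\ell}\sum_{\mathbf y}\max_{\mathbf x:(\mathbf x,\mathbf y)\in\mathcal B}W(\mathbf y|\mathbf x).$$

*Proof.* Write each output as a function of its input and of an independent noise variable. Condition on the symbols and the noise outside the window. The estimate is then a function of the window output $\mathbf y$ and of $s_{i+\ell}$. So, for each $\mathbf y$, at most $S$ words are estimated correctly. Each word has probability at most $e^{a-R\ell}$. ∎

The lemma applies to the given decoder, since the final state is determined by $s_{i+\ell}$ and the later symbols.

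Let $A\ge1$ be a constant to be chosen last, and put
$$h:=(1+\rho)\log(ASJ),\qquad\text{so that}\qquad SJe^{-h}=e^{-\theta h}/A,\quad e^{-\theta h}=(ASJ)^{-\rho}. \tag{10}$$
For large $S$, we have $(1+\rho)K\le h\le2K$. Until $A$ is chosen, implied constants do not depend on it, although the meaning of "large $S$" may.

For a window starting after time $i$, let $\Xi_k$ be the sum of $\xi$ over its first $k$ positions. Put $\sigma(\mathbf x):=\sum_s\sigma_{x_s}\ge0$. For $\ell\le5N$,
$$e^{-R\ell}W(\mathbf y|\mathbf x)=r(\mathbf y)e^{-\Xi_\ell-\sigma(\mathbf x)},\qquad\sum_{\mathbf y}r(\mathbf y)\lesssim1. \tag{11}$$

Given a message $\mathbf u$, let $\tilde{\mathbb P}$ be the law under which outputs are drawn from the rows $\tilde V_{x_s}$. Let $\tau$ be the first time at which $\Xi$ reaches a level $h'>0$. Every event $\mathcal E\subseteq\{\tau\le2N\}$ that is determined by time $\tau$ satisfies
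$$e^{-\theta(h'+b)}\tilde{\mathbb P}(\mathcal E)\le\Pr(\mathcal E|\mathbf u)\le e^{-\theta h'}\tilde{\mathbb P}(\mathcal E). \tag{12}$$

The proof has three parts. We first show that most messages have regular codewords. We then count excursions of $\Xi$ to the level $h$. Finally, we show that such an excursion usually causes $\gtrsim K$ symbol errors.

### B. Good messages

*Active letters.* Divide the segment into five blocks of length $N$. Call a message *rich* if its codeword has at least $\epsilon N$ active letters in each block. We claim that, for a suitable constant $\epsilon>0$ and all large enough $\Lambda$, the message is rich with probability $1-o(1)$.

This is trivial if all letters are active. Otherwise, Lemma 1(ii) provides $\delta_1>0$ and a distribution $q'$ of full support such that $D(W_x\|q')\le R-3\delta_1$ for all passive $x$. Choose $\epsilon$ with $\epsilon\max_xD(W_x\|q')\le\delta_1$.

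On a block with fewer than $\epsilon N$ active letters, Chebyshev's inequality shows that
$$\log\frac{W(\mathbf Y|\mathbf x)}{q'(\mathbf Y)}\le N(R-\delta_1)$$
with probability at least $1/2$. By Lemma 4, this inequality and correct decoding hold together with probability at most $Se^{a-\delta_1N}$. That is $o(1)$ if $\Lambda\ge2/\delta_1$. Since $\epsilon_0\to0$, the claim follows.

Fix such a $\Lambda$, large enough that $\delta_0\epsilon\Lambda\ge4$. For $i\le3N$, the window $(i,i+2N]$ contains a whole block. By Lemma 2, for a rich message, $\Xi_{2N}$ has tilted mean at least $4K$ and tilted variance $O(K)$. Therefore
$$\tilde{\mathbb P}\{\Xi\text{ reaches }2K\text{ within }2N\text{ steps}\}=1-o(1). \tag{13}$$

*Letters outside $\mathcal X_1$.* Put $m_0:=\lfloor K/b\rfloor$ and $h':=h-K^{1/4}$. The walk needs more than $m_0$ steps to reach $h'$. For $i\le3N$, let $p$ be the probability that the message is rich and that $\sum_{s\in(i,i+m_0]}\sigma_{X_s}\ge\sqrt K$.

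By (12) and (13), the probability that this happens and that the walk from $i$ reaches $h'$ within $2N$ steps is $\gtrsim pe^{-\theta h'}$. Apply Lemma 4 and (11) to each value of the passage time. The same event, together with correct decoding, has probability $\lesssim SKe^{-h'-\sqrt K}$. Hence
$$p\lesssim e^{\theta h'}\big(\epsilon_0+SKe^{-h'-\sqrt K}\big)\le A^\rho K^2e^{-\theta K^{1/4}}+Ke^{K^{1/4}-\sqrt K}=o(1).$$

Cover $(0,3N]$ by $O(1)$ such intervals. By Lemma 2(i), with probability $1-o(1)$ the codeword has $O(K^{1/2+\theta})=o(K)$ letters outside $\mathcal X_1$ in $(0,3N]$.

Call a message *good* if it is rich, satisfies this last bound, and has conditional block error probability less than $\frac12S^{-\rho/2}$. By Markov's inequality, $\mathbf U$ is good with probability $1-o(1)$.

*Separation.* Let two distinct good messages agree outside a window contained in $(0,3N]$ and reach the same state at its end. Their codewords $\mathbf x,\mathbf x'$ agree outside the window, and their final states agree. The sum of their error probabilities is at least the overlap of their output laws. Hence
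$$\prod_s\sum_y\min\{W(y|x_s),W(y|x'_s)\}\le\sum_{\mathbf y}\min\{W(\mathbf y|\mathbf x),W(\mathbf y|\mathbf x')\}<S^{-\rho/2}.$$

So either the two rows have disjoint supports at some position, or the rows differ at $\gtrsim K$ positions. At all but $o(K)$ of those positions, both letters lie in $\mathcal X_1$, where distinct rows $W_x$ give distinct rows $\tilde V_x$. In either case, for a constant $\beta>0$,
$$\prod_s\sum_y\sqrt{\tilde V_{x_s}(y)\tilde V_{x'_s}(y)}\le e^{-\beta K}. \tag{14}$$

### C. Excursions

For $\ell\le2N$ and $\mathbf x\in\mathcal X^\ell$, let $n_x$ be the number of occurrences of $x$ in $\mathbf x$. Let $\mathcal B_\ell$ be the set of pairs $(\mathbf x,\mathbf y)$ of positive probability such that
$$0<\Xi_k<h\quad(1\le k<\ell),\qquad\Xi_\ell\ge h,$$
and such that the following conditions hold with a constant $A_1$.

- (T1) $\big|\sum_s(\mathbf 1\{y_s=y\}-\tilde V_{x_s}(y))\big|\le A_1\sqrt K$ for every $y$.
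- (T2) $\big|\Xi_\ell-\sum_s\mathbb E_{\tilde V_{x_s}}\xi\big|\le A_1\sqrt K$.
- (T3) In case (c), for every tight $x\notin\mathcal X_0$ with $\kappa_x=\gamma_x/2$,
$$\Big|\sum_{s:x_s=x}d(x,y_s)\Big|\le A_1K^{\gamma_x/2}+K^{-\gamma_x/2}n_x .$$

Under $\tilde{\mathbb P}$, these conditions hold for all $\ell\le2N$ simultaneously, with a probability that tends to one as $A_1\to\infty$, uniformly in $S$ and $\mathbf u$. For (T1) and (T2), this is Kolmogorov's inequality.

For (T3), Lemma 2(ii) shows that the summands are centered. By Hoeffding's lemma, $\exp(\pm t\sum d-t^2\|d\|_\infty^2n_x/2)$ is then a supermartingale in $\ell$. Apply the maximal inequality with $t=2K^{-\gamma_x/2}/\|d\|_\infty^2$.

For $0\le i<N$, let $B_{i,\ell}$ be the event that the inputs and outputs on $(i,i+\ell]$ lie in $\mathcal B_\ell$. Put $B_i:=\bigcup_{\ell\le2N}B_{i,\ell}$.

Suppose that $\mathbf u$ is good and that its input at time $i+1$ is active. By Lemmas 2(iv) and 6(i), the tilted walk stays positive forever with probability at least $\delta_0(1-e^{-\theta\delta_0})$. Fix $A_1$ so large that (T1)–(T3) fail with probability at most half of this number. Then (12) and (13) give
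$$\Pr(B_i|\mathbf u)\gtrsim e^{-\theta h}.$$

Let $E_i$ be the event that $\sum_{s=k}^i\xi(X_s,Y_s)\le0$ for all $1\le k\le i$. Read the inputs backward from $i$. Passive letters contribute zero. The first active letter, if there is one, contributes at most $-\delta_0$ with probability at least $\delta_0$. Applying Lemma 6(i) to $-\xi$ for the remaining letters gives $\Pr(E_i|\mathbf u)\gtrsim1$.

The events $E_i$ and $B_i$ are independent given $\mathbf u$. A good message has at least $\epsilon N$ active positions in the first block. Hence, for a constant $c_2>0$,
$$\sum_{i<N}\sum_{\ell\le2N}\Pr\{\mathbf U\text{ good},\,E_i\cap B_{i,\ell}\}\ge c_2Ke^{-\theta h}. \tag{15}$$

If $B_{i,\ell}$ occurs, then $E_{i'}$ fails for every $i'\in(i,i+\ell]$. Consequently, **the windows $(i,i+\ell]$ for which $E_i\cap B_{i,\ell}$ occurs are pairwise disjoint.**

The next lemma is where the value of $\kappa$ enters. It is proved in Appendix C.

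**Lemma 5.**
$$\sum_{\ell\le2N}e^{-R\ell}\sum_{\mathbf y}\max_{\mathbf x:(\mathbf x,\mathbf y)\in\mathcal B_\ell}W(\mathbf y|\mathbf x)\lesssim Je^{-h}.$$

### D. Counting symbol errors

Choose a constant $\delta>0$ so small that, in any window of length at most $2N$, a Hamming ball of radius $2\delta K$ contains at most $e^{\beta K/2}$ information words. This is possible because $N\lesssim K$ and $M_t\le e^{R+a}$.

Let $D_{i,\ell}$ be the event that the decoder makes at most $\delta K$ errors in $(i,i+\ell]$. We construct a second estimator, of the kind allowed in Lemma 4. It lists the good messages that

- agree with $\mathbf U$ outside the window,
- reach the state $s_{i+\ell}$ at the end of the window, and
- differ from the decoder's output in at most $\delta K$ positions of the window.

It then selects a listed message that maximizes the $\tilde V$-likelihood of the window output.

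If $\mathbf U$ is good and $D_{i,\ell}$ occurs, then $\mathbf U$ is on the list. If the second estimator nevertheless errs, there is a good message $\mathbf u'\ne\mathbf U$ that satisfies the first two conditions, is within distance $2\delta K$ of $\mathbf U$, and has at least the same $\tilde V$-likelihood.

The existence of such a message depends only on $\mathbf U$ and the window output. By (14) and the Bhattacharyya bound, it has tilted probability at most $e^{-\beta K/2}$. By (12), its intersection with $B_{i,\ell}$ has probability at most $e^{-\theta h-\beta K/2}$, given any good message.

Lemmas 4 and 5 bound the contribution of the event that the second estimator is correct. Thus, for each $i<N$, (10) gives
$$\sum_{\ell\le2N}\Pr\{\mathbf U\text{ good},\,B_{i,\ell}\cap D_{i,\ell}\}\lesssim SJe^{-h}+Ke^{-\theta h-\beta K/2}=\big(A^{-1}+o(1)\big)e^{-\theta h}. \tag{16}$$

Choose $A$ so large that the sum of the left side of (16) over $i<N$ is at most half of the right side of (15). On average, there are then at least $\frac12c_2Ke^{-\theta h}$ pairwise disjoint windows that each contain more than $\delta K$ errors. The average number of errors is therefore at least
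$$\tfrac12c_2\delta K^2(ASJ)^{-\rho}.$$
This proves Proposition 1, and with it Theorem 2. ∎

## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1.* For tight $x$, we have $V_x=e^{\theta R}W_x^\alpha q^\theta$. For $Q$ supported on $\mathcal X_1$, the equation $\sum_xQ(x)V_x=q$ is therefore equivalent to
$$\sum_xQ(x)W_x^\alpha=e^{-\theta R}q^\alpha\quad\text{on all of }\mathcal Y.$$
This identity implies $E_0(\rho,Q)=\rho R$. Conversely, by (2), it holds for every $Q\in\Pi$. This proves (i).

If $x$ is passive, then $\log(W_x/q)$ is constant on the support of $W_x$. By (3), the constant is at most $R$, with equality exactly when $x$ is tight. So, for $P$ supported on passive letters,
$$I(P;W)=\sum_xP(x)D(W_x\|q)-D(PW\|q)\le R.$$
By (i), equality holds if and only if $P\in\Pi$.

Suppose that equality holds. Then $W(y|x)\in\{0,e^Rq(y)\}$ on the support of $P$, and $PW=q$. Hence $P\{x:W(y|x)>0\}=e^{-R}$ for every $y\in\mathcal Y_0$. This gives $E_0(1,P)=R>R_0$, which is impossible. Item (iii) follows, and (ii) follows by compactness. ∎

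*Lemma 2.* Item (i) follows from (3) and
$$e^{\theta\sigma_x}=e^{\theta R}\Big[\sum_{y\in\mathcal Y_0}W(y|x)^\alpha q(y)^\theta+K^{-\theta}\sum_{y\notin\mathcal Y_0}W(y|x)^\alpha\Big].$$
Item (ii) holds because $\tilde V_x$ is proportional to $W_x^\alpha r^\theta$.

On $\mathcal Y_0$, the quantity $\theta\xi=\log(\tilde V_x/W_x)$ converges to $\log(V_x/W_x)$. Off $\mathcal Y_0$, we have $\xi=-\log K+O(1)$, and the $\tilde V_x$-mass is $O(K^{-\theta})$. This gives (iii).

If $x$ is passive, then it is not leaky and $\tilde V_x=W_x$. If $x$ is active, then $V_x>W_x$ at some output, $V_x<W_x$ at another, and
$$\theta\,\mathbb E_{\tilde V_x}\xi=D(\tilde V_x\|W_x)\to D(V_x\|W_x)>0.$$
This gives (iv). ∎

## Appendix B: Auxiliary Results

**Lemma 6.** Let $T_\ell$ be the partial sums of independent variables $\chi_1,\chi_2,\dots$. Suppose that $\mathbb Ee^{-\nu\chi_t}\le1$ for all $t$, for some $\nu>0$.

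(i) $\Pr\{T_\ell\le-z\text{ for some }\ell\}\le e^{-\nu z}$ for all $z>0$.

(ii) Suppose also that $\Pr\{\chi_t\ge\delta\}\ge p$ for all $t$, with $\delta,p>0$. Then, for every function $\phi\ge0$,
$$\Big\|\sum_\ell\phi(T_\ell)\Big\|_2\le c(\nu,\delta,p)\sum_{k\in\mathbb Z}\sup_{[k,k+1]}\phi .$$

*Proof.* Item (i) is the maximal inequality for the supermartingale $e^{-\nu T_\ell}$.

For (ii), put $j:=\lceil2/\delta\rceil$ and consider any visit to $[k,k+1]$. With conditional probability at least $p^j(1-e^{-\nu})$, the next $j$ steps are all at least $\delta$, and the walk never afterward falls by $1$ below the value then reached. In that case there are at most $j$ further visits. So the number of visits has a geometric tail, uniformly in $k$. Minkowski's inequality completes the proof. ∎

**Lemma 7.** Let $T$ be a sum of independent variables, each within a constant $b'$ of its mean. Let $T$ have mean $\mathsf m$ and variance $\mathsf s^2\ge1$. Then
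$$\Pr\{T\in[z,z+1)\}\le\frac{c(b')}{\mathsf s\,(1+|z-\mathsf m|/\mathsf s)^3}.$$

*Proof.* The inequality of Bikelis [17] states that, for an absolute constant $c_*$,
$$|\Pr\{T-\mathsf m\le t\mathsf s\}-\Phi(t)|\le\frac{c_*\,\beta_3}{\mathsf s^3(1+|t|^3)} .$$
Here $\Phi$ is the standard normal distribution function, and $\beta_3$ is the sum of the centered third absolute moments. We have $\beta_3\le b'\mathsf s^2$. Apply the inequality at both endpoints of the interval. The Gaussian probability of the interval obeys a bound of the same form. ∎

## Appendix C: Proof of Lemma 5

Let $Y_1,Y_2,\dots$ be independent with distribution proportional to $r$. By (11), it suffices to show that
$$\mathbb E\sum_{\ell\le2N}\ \max_{\mathbf x:(\mathbf x,Y_1^\ell)\in\mathcal B_\ell}e^{-\sigma(\mathbf x)}\lesssim J. \tag{17}$$
Define
$$\Delta:=1+\#\{s\le2N:Y_s\notin\mathcal Y_0\}+K^{-1/2}\max_{\ell\le2N}\sum_y\Big|\sum_{s\le\ell}(\mathbf 1\{Y_s=y\}-q(y))\Big| .$$
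The law of $Y_s$ is $q+O(1/K)$, so Doob's inequality gives $\mathbb E\Delta^4\lesssim1$.

We shall construct a walk $G_\ell$ that depends only on the outputs and satisfies the hypotheses of Lemma 6(ii) with constant parameters. It will have the property that
$$|G_\ell-h|\lesssim J\,(\Delta+\sigma(\mathbf x))\qquad\text{whenever }(\mathbf x,Y_1^\ell)\in\mathcal B_\ell. \tag{18}$$

This suffices. Since $e^{-\sigma}(\Delta+\sigma)^2\lesssim\Delta^2$, inequality (18) implies
$$e^{-\sigma(\mathbf x)}\lesssim\Delta^2\,(1+|G_\ell-h|/J)^{-2}.$$
Then (17) follows from the Cauchy–Schwarz inequality and Lemma 6(ii).

*Case (a).* Here $J=K$, and $G_\ell:=\ell$ satisfies (18).

For the other cases, write $\sigma:=\sigma(\mathbf x)$. By Lemma 2(i), $n_x\lesssim K^{\gamma_x}\sigma$ for $x\notin\mathcal X_1$. Together with (T1), this gives
$$\sum_{x\notin\mathcal X_1}n_x+\Big\|\sum_xn_xV_x-\ell q\Big\|_1\lesssim\sqrt K(\Delta+\sigma).$$

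Hoffman's theorem [18] states that the distance from a point to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining linear constraints. Apply it to the point $(n_x/\ell)_x$ and the description of $\Pi$ in Lemma 1(i). We obtain $P\in\Pi$ with
$$\sum_x|n_x-\ell P(x)|\lesssim\sqrt K(\Delta+\sigma). \tag{19}$$
Since $P$ vanishes off $\mathcal X_0$, it follows that
$$n_x\lesssim K^{\gamma_x}(\Delta+\sigma)\qquad\text{for every }x\notin\mathcal X_0. \tag{20}$$

*Case (b).* Let $\mu>0$ be the common value of $\mu(\cdot)$ on $\Pi$, and put $G_\ell:=\ell\mu$. By (T2) and (19),
$$|\Xi_\ell-\ell\mu|\lesssim\sqrt K(\Delta+\sigma).$$
Since $h\le\Xi_\ell\le h+b$, this proves (18).

*Case (c).* Set $w(y):=1$ off $\mathcal Y_0$, and define
$$g(y):=R-\log\frac{w(y)}{r(y)},\qquad G_\ell:=\sum_{s\le\ell}g(Y_s).$$
For $Q\in\Pi$, the law $Q(x)V_x(y)$ has output marginal $q$, and $\zeta=g(Y)$ almost surely under it. Hence $\mathbb E_qg=\mu(Q)>0$ and $\mathbb E_qe^{-\theta g}=1$. It follows that $\mathbb E_qe^{-\theta g/2}<1$. Outputs outside $\mathcal Y_0$ add only $O(K^{\theta/2-1})$ to this expectation. So $G$ satisfies the hypotheses of Lemma 6(ii) with $\nu=\theta/2$.

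Moreover,
$$G_\ell-\Xi_\ell=\sigma+\sum_{s\le\ell}\log\frac{W(Y_s|x_s)}{w(Y_s)} .$$
The terms with $Y_s\notin\mathcal Y_0$ contribute $O(\Delta)$. The remaining terms are the numbers $d(x_s,Y_s)$, which we group by the letter $x=x_s$.

- Letters in $\mathcal X_0$, and tight letters with $\kappa_x=0$, contribute zero.
- Letters that are not tight contribute $O(\Delta+\sigma)$, by (20).
- Tight letters with $\kappa_x=\gamma_x$ contribute $O(K^{\gamma_x}(\Delta+\sigma))$, by (20).
- Tight letters with $\kappa_x=\gamma_x/2$ contribute $O(K^{\gamma_x/2}(\Delta+\sigma))$, by (T3) and (20).

Each contribution is $O(J(\Delta+\sigma))$. Since $h\le\Xi_\ell\le h+b$, this proves (18). ∎
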